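\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\szego}{Szeg\H{o}\ }
\newcommand{\kahler}{K\"ahler }
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{\partial\dbar}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\Ric}{\operatorname{Ric}}

\newtheorem{maintheo}{{\sc Theorem}}
\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[maintheo]{{\sc Lemma}}

\title[Poincar\'e series of Szeg\H{o} kernels]{Poincar\'e series of Szeg\H{o} kernels by weighted duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a positive Hermitian line bundle over a compact \kahler manifold $M=\tilde M/\Gamma$. Lu and Zelditch proved that for large $N$ the \szego kernel of $L^N$ is the sum over $\Gamma$ of the $L^2$ \szego kernel of the universal cover. We give a short proof, which consists of one application of H\"ormander's $\dbar$ estimate and one of the Riesz representation theorem. It uses no Agmon estimate, parametrix or heat kernel. Napier's convexity theorem and the surjectivity of Poincar\'e series follow in a few lines.
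\end{abstract}

\maketitle

Let $(L,h)\to M$ be a positive Hermitian holomorphic line bundle over a compact connected complex manifold of dimension $m$. We give $M$ the \kahler form $\omega=-\frac{i}{\pi}\ddbar\log h$. Let $p:\tilde M\to M$ be the universal cover, $\Gamma$ its group of deck transformations, and $(\tilde L,\tilde h)=p^*(L,h)$. The aim of this note is to give an elementary proof of the formula of Lu and Zelditch \cite{LZ} that expresses the \szego (or Bergman) kernel of $L^N$ as a Poincar\'e series on $\tilde M$.

We first fix notation. The symbols $\omega$ and $dV=\omega^m/m!$ are used on both $M$ and $\tilde M$. The pointwise Hermitian product on $L^N$ or $\tilde L^N$ is $(\cdot,\cdot)$, linear in the first variable, and its norm is $|\cdot|$. On either manifold we put
\[
\langle f,g\rangle=\int (f,g)\,dV
\]
whenever the integrand is integrable. We write $H^0_{L^q}(\tilde M,\tilde L^N)$ for the holomorphic sections of class $L^q$. The \szego kernels $\Pi_N(x,y)$ and $\tilde\Pi_N(x,y)$ are the Schwartz kernels of the orthogonal projections
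\[
L^2(M,L^N)\to H^0(M,L^N),\qquad L^2(\tilde M,\tilde L^N)\to H^0_{L^2}(\tilde M,\tilde L^N).
\]
The fibers of $\tilde L$ at $x$ and at $\gamma x$ are both equal to $L_{p(x)}$, so their elements can be added. The Poincar\'e series map is
\begin{equation}\label{P}
P:H^0_{L^1}(\tilde M,\tilde L^N)\to H^0(M,L^N),\qquad Pf(p(x))=\sum_{\gamma\in\Gamma}f(\gamma x).
\end{equation}

Our main result is a new proof of the following theorem.

\begin{maintheo}[\cite{LZ}]\label{MAIN}
There is an integer $N_0=N_0(M,L,h)$ such that for all $N\ge N_0$ and all $x,y\in\tilde M$,
\[
\Pi_N(p(x),p(y))=\sum_{\gamma\in\Gamma}\tilde\Pi_N(\gamma x,y).
\]
The series converges absolutely, and uniformly on compact subsets of $\tilde M\times\tilde M$.
\end{maintheo}

For bounded symmetric domains the formula is classical; see Earle \cite{Ear} and Koll\'ar \cite[Chapter 7]{K}. In general two things have to be shown. The $L^2$ kernel must be integrable, and it must reproduce the lifts of sections of $L^N$, which are bounded but are not in $L^2$ when $\Gamma$ is infinite. The two proofs known to us treat these points separately. Lu and Zelditch obtain convergence from a pointwise Agmon estimate. They then compare both sides with the local reproducing kernels of \cite{BBSj} and show that the difference is a projection of small norm. Ma and Marinescu \cite{MM} prove Gaussian estimates for the heat kernel of the Kodaira Laplacian, using the spectral gap, elliptic estimates and finite propagation speed. They deduce the Agmon estimate, and pass from the covering formula for heat kernels to the one for Bergman kernels. Their method also applies to symplectic manifolds, and Ioos, Lu, Ma and Marinescu \cite{ILMM} have extended it to orbifold quotients of finite volume. We do not consider those generalizations.

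Here both points are settled by a single step. Take a weight $e^{-\psi}\le 1$ that is integrable on $\tilde M$, and let $\hcal_\pm$ be the space of holomorphic sections that are square integrable against $e^{\pm\psi}dV$. Sections in $\hcal_+$ are integrable, while $\hcal_-$ contains both the $L^2$ and the bounded holomorphic sections. H\"ormander's estimate shows that every continuous functional on $\hcal_-$ is given by the \emph{unweighted} pairing with an element of $\hcal_+$. For evaluation at a point, this element can only be the \szego kernel. The kernel is therefore integrable and reproduces bounded sections.

As in \cite{LZ}, there are two applications. The first is Napier's theorem on holomorphic convexity with respect to $\tilde L^N$.

\begin{maintheo}[\cite{N}]\label{NAP}
Let $N$ be sufficiently large. For every sequence $\{x_j\}$ in $\tilde M$ without a convergent subsequence, there is a holomorphic section $g$ of $\tilde L^N$ for which $|g(x_j)|$ is unbounded.
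\end{maintheo}

The second concerns the range of $P$.

\begin{maintheo}[\cite{LZ}]\label{SURJ}
For $N\ge N_0$ the map \eqref{P} is surjective.
\end{maintheo}

The ingredients of our proof have a long history. Multiplying by a weight and applying H\"ormander's estimate in the modified metric is the device of Berndtsson and Charpentier \cite{BC}, which is related to the estimate of Donnelly and Fefferman \cite{DF}. Weighted $\dbar$ estimates were used to prove decay of Bergman kernels by Delin \cite{Del} and Lindholm \cite{L}; see also \cite{BDS}. The fact that the kernel lies in $\hcal_+$ is an integrated form of such decay. Smoothed distance functions serve as weights on coverings in \cite{N}. The link between duality, reproducing formulas and Poincar\'e series goes back to Bers \cite{Bers} and Earle \cite{Ear}, and the link between duality and weighted bounds for the Bergman projection is standard on the disc (see e.g.\ \cite{AP,PR}). Our contribution is to prove the duality first and directly, so that no estimate of the kernel is needed as an input. Apart from basic complex and functional analysis, the only result quoted in the proof of Theorem \ref{MAIN} is Theorem \ref{HOR} below.

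\section{\szego kernels and Poincar\'e series}

This section recalls the standard facts that we need. The integer $N$ is fixed, and constants may depend on it.

\subsection{Coherent states}
We use $h$ to regard $\Pi_N(p(x),p(y))$ and $\tilde\Pi_N(x,y)$ as linear maps $L^N_{p(y)}\to L^N_{p(x)}$. For $y\in\tilde M$, choose a unit vector $e\in L^N_{p(y)}$ and put
\[
\Phi^y=\Pi_N(\cdot,p(y))\,e,\qquad \tilde\Phi^y=\tilde\Pi_N(\cdot,y)\,e.
\]
These are the unique elements of $H^0(M,L^N)$ and $H^0_{L^2}(\tilde M,\tilde L^N)$, respectively, such that
\begin{equation}\label{REP}
\langle s,\Phi^y\rangle=(s(p(y)),e),\qquad \langle f,\tilde\Phi^y\rangle=(f(y),e)
\end{equation}
for all $s\in H^0(M,L^N)$ and all $f\in H^0_{L^2}(\tilde M,\tilde L^N)$. The identity in Theorem \ref{MAIN} says that $P\tilde\Phi^y=\Phi^y$. Written in unit frames, it is the corresponding identity for the scalar kernels on the unit circle bundles.

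\subsection{The action of $\Gamma$ and unfolding}
Let $K\subset\tilde M$ be compact and let $K'$ be a compact neighborhood of $K$. By the mean value inequality, $\sup_K|f|\le C\int_{K'}|f|\,dV$ for all holomorphic sections $f$ of $\tilde L^N$. Apply this to the translates $f(\gamma\,\cdot)$. Each point of $\tilde M$ lies in a bounded number of the sets $\gamma K'$, so for every $E\subset\Gamma$,
\begin{equation}\label{MV}
\sum_{\gamma\in E}\,\sup_{x\in K}|f(\gamma x)|\le C'\int_{EK'}|f|\,dV,\qquad EK'=\bigcup_{\gamma\in E}\gamma K',
\end{equation}
with $C'$ independent of $f$ and $E$. Hence the series \eqref{P} converges to a holomorphic section when $f\in H^0_{L^1}(\tilde M,\tilde L^N)$. Integrating it term by term over a fundamental domain gives
\begin{equation}\label{UNFOLD}
\langle s,Pf\rangle=\langle p^*s,f\rangle,\qquad s\in H^0(M,L^N).
\end{equation}

\section{Proof of Theorem \ref{MAIN}}

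\subsection{The $\dbar$ estimate}
We use H\"ormander's theorem in the following form. It is \cite[Th\'eor\`eme 4.1]{D}, applied to $(m,1)$-forms with values in $F\otimes K_Y^{-1}$. Forms are normed so that $|d\bar z_j|=1$ at a point where $\omega=i\sum dz_j\wedge d\bar z_j$.

\begin{theo}\label{HOR}
Let $(Y,\omega)$ be a complete \kahler manifold. Let $F\to Y$ be a holomorphic line bundle with a smooth Hermitian metric whose curvature satisfies $i\Theta(F)+\Ric(\omega)\ge c\,\omega$ for a constant $c>0$. For each square integrable, $\dbar$-closed, $F$-valued $(0,1)$-form $\alpha$ there is a section $v$ of $F$ with
\[
\dbar v=\alpha,\qquad \int_Y|v|^2\,dV\le\frac1c\int_Y|\alpha|^2\,dV.
\]
\end{theo}

It applies to $\tilde M$, which is complete because $M$ is compact.

\subsection{An integrable weight}
The weight is obtained by smoothing the word length on $\Gamma$.

\begin{lem}\label{WEIGHT}
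There are a smooth proper function $\psi:\tilde M\to[0,\infty)$ and a constant $A>0$ such that
\[
\int_{\tilde M}e^{-\psi}\,dV<\infty,\qquad |\dbar\psi|^2\le A,\qquad i\ddbar\psi\le A\,\omega.
\]
\end{lem}

\begin{proof}
Since $M$ is compact, there is a function $\chi\ge0$ in $C_c^\infty(\tilde M)$ with $\sum_\gamma\chi(\gamma^{-1}x)=1$. Let $D$ be its support. The sets $\gamma D$ cover the connected manifold $\tilde M$, so the finite symmetric set $S=\{\sigma\in\Gamma:\sigma D\cap D\ne\emptyset\}$ generates $\Gamma$. Let $\ell$ be the word length with respect to $S$. Put $a=\log(2\,\#S)$ and
\[
\psi(x)=a\sum_{\gamma\in\Gamma}\ell(\gamma)\,\chi(\gamma^{-1}x).
\]
For $\gamma\in\Gamma$ and $x$ in a neighborhood of $D$,
\[
\psi(\gamma x)-a\,\ell(\gamma)=a\sum_{\sigma\in S}\big(\ell(\gamma\sigma)-\ell(\gamma)\big)\,\chi(\sigma^{-1}x),
\]
and $|\ell(\gamma\sigma)-\ell(\gamma)|\le1$. Thus the first and second derivatives of $\psi\circ\gamma$ are bounded on $D$, independently of $\gamma$. As $\Gamma$ acts by holomorphic isometries, this gives $A$. The same formula shows that $\psi\ge a(\ell(\gamma)-1)$ on $\gamma D$. At most $(\#S)^n$ elements have length $n$, so $\psi$ is proper and
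\[
\int_{\tilde M}e^{-\psi}\,dV\le e^a\operatorname{Vol}(D)\sum_{n\ge0}(\#S)^ne^{-an}=2e^a\operatorname{Vol}(D).\qedhere
\]
\end{proof}

Choose $B\ge0$ with $\Ric(\omega)\ge-B\omega$ on $M$, and let $N_0$ be the least integer such that
\begin{equation}\label{NZERO}
\pi N_0\ge 3A+B.
\end{equation}

\subsection{$\tilde\Pi_N$ reproduces sections of exponential growth}
Let $L^2_\pm$ be the Hilbert spaces of sections of $\tilde L^N$ with the inner products
\[
\langle f,g\rangle_\pm=\int_{\tilde M}(f,g)\,e^{\pm\psi}\,dV,
\]
and let $\hcal_\pm\subset L^2_\pm$ be the closed subspaces of holomorphic sections. The unweighted pairing $\langle g,k\rangle$ is defined for $g\in L^2_-$ and $k\in L^2_+$, by the Cauchy--Schwarz inequality. Since $\psi\ge0$,
\begin{equation}\label{INCL}
\hcal_+\subset H^0_{L^2}(\tilde M,\tilde L^N)\subset\hcal_-.
\end{equation}

\begin{lem}\label{KEY}
Let $N\ge N_0$. Then $\tilde\Phi^y\in\hcal_+$, the norm $\|\tilde\Phi^y\|_+$ is locally bounded in $y$, and
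\[
\langle g,\tilde\Phi^y\rangle=(g(y),e)\qquad\text{for all } g\in\hcal_-.
\]
\end{lem}

\begin{proof}
Multiplication by $e^{-\psi}$ is an isometry from $L^2_-$ to $L^2_+$. For $g\in\hcal_-$, let $Tg$ be the orthogonal projection of $u=e^{-\psi}g$ onto $\hcal_+$ in $L^2_+$. Then
\begin{equation}\label{ADJ}
\langle Tg,k\rangle_+=\langle u,k\rangle_+=\langle g,k\rangle\qquad\text{for all }k\in\hcal_+.
\end{equation}

We claim that $T$ is bounded below. Since $g$ is holomorphic, $\dbar u=-\dbar\psi\otimes u$, and so $\|\dbar u\|_+^2\le A\|u\|_+^2$. The metric $\tilde h^Ne^{\psi}$ has curvature form $\pi N\omega-i\ddbar\psi$, and by \eqref{NZERO},
\[
\pi N\omega-i\ddbar\psi+\Ric(\omega)\ge 2A\,\omega.
\]
Theorem \ref{HOR} gives $v$ with $\dbar v=\dbar u$ and $\|v\|_+^2\le\frac12\|u\|_+^2$. Then $u-v\in\hcal_+$, so $\|u-Tg\|_+\le\|v\|_+$. By Pythagoras' theorem,
\begin{equation}\label{LOW}
\|Tg\|_+^2\ge\tfrac12\|u\|_+^2=\tfrac12\|g\|_-^2,
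\end{equation}
as claimed.

By the mean value inequality, $|g(y)|\le C_y\|g\|_-$ for $g\in\hcal_-$, with $C_y$ locally bounded in $y$. By \eqref{LOW}, the map $Tg\mapsto(g(y),e)$ is therefore a well-defined linear functional of norm at most $\sqrt2\,C_y$ on the closed subspace $T\hcal_-$ of $\hcal_+$. The Riesz representation theorem and \eqref{ADJ} give $k\in\hcal_+$ with $\|k\|_+\le\sqrt2\,C_y$ and
\[
(g(y),e)=\langle Tg,k\rangle_+=\langle g,k\rangle\qquad\text{for all }g\in\hcal_-.
\]
By \eqref{INCL}, $k$ belongs to $H^0_{L^2}(\tilde M,\tilde L^N)$ and this identity holds for all $g$ in that space. The uniqueness in \eqref{REP} shows that $k=\tilde\Phi^y$.
\end{proof}

\subsection{End of the proof of Theorem \ref{MAIN}}
Let $N\ge N_0$. For every measurable $U\subset\tilde M$,
\[
\int_U|\tilde\Phi^y|\,dV\le\|\tilde\Phi^y\|_+\Big(\int_Ue^{-\psi}\,dV\Big)^{1/2}.
\]
Taking $U=\tilde M$ shows that $\tilde\Phi^y\in H^0_{L^1}(\tilde M,\tilde L^N)$. Taking $U=EK'$ in \eqref{MV}, with $E$ the complement of a large finite subset of $\Gamma$, shows that the tails of $\sum_\gamma|\tilde\Phi^y(\gamma x)|$ tend to zero uniformly for $x$ and $y$ in compact sets.

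Now let $s\in H^0(M,L^N)$. Its lift $p^*s$ is bounded and $e^{-\psi}$ is integrable, so $p^*s\in\hcal_-$. By \eqref{UNFOLD} and Lemma \ref{KEY},
\[
\langle s,P\tilde\Phi^y\rangle=\langle p^*s,\tilde\Phi^y\rangle=(s(p(y)),e).
\]
This is the property \eqref{REP} that characterizes $\Phi^y$. Hence $P\tilde\Phi^y=\Phi^y$. \qed

\subsection{Remarks on the cover and on $N_0$}
Simple connectivity was not used, so the proof applies to every connected Galois cover of $M$.

Any function $\psi$ as in Lemma \ref{WEIGHT} gives a value of $N_0$ through \eqref{NZERO}. For example, suppose that the sectional curvatures of the metric $\omega(\cdot,J\cdot)$ lie in $[-\kappa^2,0]$, where $\kappa>0$. Let $r$ be the distance from a point of the universal cover. By the volume and Hessian comparison theorems, we may take $\psi=2m\log\cosh(\kappa r)$, $A=2m^2\kappa^2$ and $B=(2m-1)\kappa^2$. The formula then holds whenever $\pi N\ge 8m^2\kappa^2$. We make no claim that this bound is sharp.

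\section{Napier's theorem: Proof of Theorem \ref{NAP}}

\begin{proof}
Take $N\ge N_0$ so large that $L^N$ is generated by its global sections, which is possible by Kodaira's theorem. After passing to a subsequence we may write $x_j=\gamma_jy_j$, where $y_j\to y$ and the $\gamma_j\in\Gamma$ are distinct. Some section of $L^N$ is nonzero at $p(y)$, so $\Phi^y\ne0$. By Theorem \ref{MAIN}, $f=\tilde\Phi^y\neq0$, and then $|f(y)|=\langle f,f\rangle>0$ by \eqref{REP}.

Put $g_j(x)=f(\gamma_j^{-1}x)$. Then $|g_j(x_j)|\to|f(y)|>0$. On the other hand, since $\psi$ is proper, dominated convergence gives
\[
\|g_j\|_-^2=\int_{\tilde M}|f(x)|^2e^{-\psi(\gamma_jx)}\,dV(x)\to0.
\]
So the evaluation maps at the points $x_j$ have unbounded norms on $\hcal_-$. By the uniform boundedness principle, $|g(x_j)|$ is unbounded for some $g\in\hcal_-$.
\end{proof}

\section{The range of the Poincar\'e map: Proof of Theorem \ref{SURJ}}

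\begin{proof}
We have shown that each $\tilde\Phi^y$ is integrable and that $P\tilde\Phi^y=\Phi^y$. By \eqref{REP}, a section of $L^N$ orthogonal to the range of $P$ therefore vanishes at every point. Since $H^0(M,L^N)$ is finite dimensional, $P$ is onto.
\end{proof}

\end{document}
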